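\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\pspace}{\textsf{PSPACE}\xspace}
\newcommand{\hex}{\textsc{hex}\xspace}
\newcommand{\hav}{\textsc{havannah}\xspace}
\newcommand{\twixt}{\textsc{twixt}\xspace}
\newcommand{\slither}{\textsc{slither}\xspace}
\newcommand{\GG}{\textsc{gg}\xspace}
\tikzset{ws/.style={draw,circle,fill=white,inner sep=0,minimum size=3mm},
         bs/.style={draw,circle,fill=black,inner sep=0,minimum size=3mm}}

\title{A Simpler Proof that Havannah, Twixt, and Slither\\ are PSPACE-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonnet, Jamain, and Saffidine proved that the connection games \hav, \twixt, and \slither are \pspace-complete.
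We give a simpler proof.
For \hav, the difficult case, each vertex of a \textsc{generalized geography} instance becomes one ring with three gaps, and no other gadget is needed.
For \twixt and \slither, a common simulation of \hex leaves one small pattern to check in each game.
\end{abstract}

\section{Introduction}

\textsc{Hex} asks only that a player join two sides of a board, and a large family of \emph{connection games} has grown out of this idea~\cite{Browne}.
Three of its members change the rules in three different ways.
In \twixt, pieces are joined by knight's moves.
In \slither, they can be moved after being played.
In \hav, a closed loop wins wherever it lies on the board.

The first hardness results for such games are due to Even and Tarjan, for \hex on arbitrary graphs~\cite{ET}, and to Reisch, for \hex itself~\cite{Reisch}.
Bonnet, Jamain, and Saffidine then showed that deciding the outcome of an arbitrary position is \pspace-complete in each of \hav, \twixt, and \slither~\cite{BJS}.
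Most of the effort goes into \hav, where rings get in the way of a direct simulation of \hex.
Their argument improves on their earlier one~\cite{BJS13} and is the simplest that we know of.
It uses four vertex gadgets joined by wires, nine lemmas, and a forcing line of thirteen moves.

We prove all three results again, from the same two source problems and without using any statement of~\cite{BJS}.
In each case we give a strategy for the winner of the source game, so we never have to decide which moves are optimal.
\begin{enumerate}
\item For \hav there is one gadget, a simple closed curve of stones with three gaps.
The curves of adjacent vertices touch, so there are no wires.
Any deviation is punished in three moves, apart from exchanges dictated by a pairing.
This is the main simplification.
\item For \twixt we give a new gadget, in which both players want the same hole.
\item For \slither we keep 20 of the 56 stones of the gadget of~\cite{BJS}, along with its authors' observation that a stone cannot be placed there unless another one is moved.
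Only the analysis is simplified.
\end{enumerate}

Several other ideas are borrowed.
Representing the geography token by a threat to make a double threat comes from~\cite{BJS13,BJS}, and so does keeping a slower win in store to punish a loss of tempo.
Our reserve frame is an analogue of the ``butterfly'' of Galliot and S\'enizergues~\cite{GS}, and Galliot~\cite{Galliot} also combines geography with pairing strategies.
That three terminals per color suffice to represent a \hex cell is implicit in the \slither gadget of~\cite{BJS}; see also~\cite{BR,DS}.
Carboni and Muscillo~\cite{CM} recently treated another family of games by a single reduction from planar \hex.

Section~\ref{sec:prev} states the results we rely on.
Section~\ref{sec:ts} deals with \twixt and \slither, and Section~\ref{sec:hav}, which is independent of it, with \hav.

\section{Previous Work}\label{sec:prev}

An instance of a board game consists of a board, a position on it, and the player to move; the question is whether White can force a win.
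In our three games every move adds a piece to the board.
Depth-first search therefore solves them in polynomial space, and only hardness needs a proof.

\subsection{Generalized Geography}

\textsc{Generalized geography} (\GG) is played on a directed graph $G$ with a token on a vertex $v_0$.
White and Black, in this order, take turns moving the token along an arc to an unvisited vertex, and a player who cannot do so loses.
Deciding the winner is \pspace-complete even when $G$ is planar, bipartite, and of maximum degree~3 (Lichtenstein and Sipser~\cite{LS}).

The following changes preserve these properties and the winner.
Delete the arcs entering $v_0$.
Split each vertex of in-degree 3, which is a sink, into three sinks.
If $v_0$ has three successors, attach two of them to the end of a new path $v_0\to p\to q$ instead.
Finally, subdivide every arc twice; a player who starts down an old arc towards a visited vertex is stuck on their next turn.

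Call a vertex of in-degree 2 a \emph{join}.
We may now assume that in-degrees are at most 2, that $v_0$ has in-degree 0 and out-degree at most 2, and that
\begin{equation}\label{eq:join}
\text{every predecessor of a join has in-degree 1 and out-degree 1.}
\end{equation}

We also use the theorem of Tamassia and Tollis~\cite{TT} that a planar graph of maximum degree at most 4 can be drawn, in polynomial time, on a square grid of polynomial size, with grid points as vertices and internally disjoint grid paths as edges.

\subsection{Hex}

In \hex the players alternately put a stone on an empty cell of an $n\times n$ rhombus of hexagons.
Each owns two opposite sides and wins by linking them with a chain of their stones.
There are no draws~\cite{Gale}, and deciding the winner of a position is \pspace-complete (Reisch~\cite{Reisch}).

\section{Complexity of Twixt and Slither}\label{sec:ts}

Both games are played on a square grid.
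White links top to bottom and Black links left to right.
The two connections cannot coexist, since they would have to cross, and neither player can alter the other's pieces.
A \emph{wire} is a chain of connected pieces of one color.
A \emph{switch} is a fixed pattern with six \emph{terminals} from which wires leave, alternately white and black around the pattern.

Take a \hex position that is not yet finished, and add along each side a line of $n$ cells filled with stones of that side's color.
Color the corners of the hexagons alternately white and black, so that neighboring cells share one corner of each color.
Lay this picture over the grid, magnified by a constant large enough to route wires.
In a cell holding a stone, join the three corners of that color by wires of that color.
In an empty cell, put a switch and join its terminals to the six corners by disjoint wires, respecting colors.
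Finally, run a wire from each added line to the corresponding side of the board.
Wires of different colors do not meet, and the construction takes polynomial time.
The player to move is unchanged.

Let $P$ be the winner of the \hex position and $O$ the opponent.
A switch is \emph{intact} in its initial state, and \emph{closed} once it connects the three terminals of $P$.
There may also be an intermediate state, called \emph{claimed}.

\begin{lemma}\label{lem:sim}
Suppose that the following hold as long as $P$ makes only the moves in \textup{(a)} and \textup{(c)}, each of which takes place within one switch.
\begin{enumerate}
\item[\textup{(a)}] $P$ can turn an intact switch into a claimed or closed one in one move.
\item[\textup{(b)}] A move of $O$ disturbs at most one of the intact or claimed switches.
\item[\textup{(c)}] $P$ can close a claimed switch in one move, even if $O$ has just disturbed it.
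\end{enumerate}
Then $P$ wins the constructed position.
\end{lemma}

\begin{proof}
Whenever $O$ disturbs a claimed switch, $P$ closes it.
Apart from these exchanges, $P$ follows a winning strategy in an imagined game of \hex, using (a) to play in a cell.
If $O$ disturbs the switch of a cell that is empty in the imagined game, $P$ imagines that $O$ took this cell.
After any other move of $O$, or a pass, $P$ imagines that $O$ took an arbitrary empty cell.
By (b), the switches of empty cells stay intact, and those of the cells taken by $P$ stay claimed or closed.
Having won the imagined game, $P$ closes the remaining claimed switches, always giving priority to one that was just disturbed, and so completes a connection.

Suppose that $O$ completed a connection first.
Let play go on, with $O$ passing at every turn.
Then $P$ would still connect, and the two connections would coexist, which is impossible.
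\end{proof}

\subsection{Twixt}

A move in \twixt puts a peg in an empty hole of the grid.
Pegs of one color that are a knight's move apart are joined by a straight link, provided it crosses no other link.
Players may remove their own links.

Our switch (Figure~\ref{fig:twixt}) is invariant under quarter turns about an empty hole $(0,0)$.
Up to these rotations, it consists of
\begin{itemize}
\item white pegs at $(1,0)$, $(2,1)$, $(3,1)$, and a link from $(1,0)$ to $(3,1)$ called a \emph{guard};
\item black pegs at $(1,1)$, $(2,0)$, $(2,2)$, $(1,2)$.
\end{itemize}
The eight pegs a knight's move from the center alternate in color.
We call the segments from the center to them \emph{spokes}.
Six consecutive ones among these pegs are the terminals, and the wire from a terminal $t$ begins $t,2t,3t,\dots$.
Wires, guards, and spokes do not cross each other.
The switch counts as intact while its center is empty.

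\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.6]
\draw[gray!30] (-3,-3) grid (3,3);
\foreach \r in {0,90,180,270}{
  \begin{scope}[rotate=\r]
    \draw[dashed] (2,1)--(0,0)--(1,2);
    \draw[very thick] (1,0)--(3,1);
    \foreach \x/\y in {1/0,2/1,3/1} {\node[ws] at (\x,\y) {};}
    \foreach \x/\y in {1/1,2/0,2/2,1/2} {\node[bs] at (\x,\y) {};}
  \end{scope}}
\end{tikzpicture}
\caption{The \twixt switch. Guards are solid and spokes are dashed.}
\label{fig:twixt}
\end{figure}

\begin{theorem}
\textsc{Twixt} is \pspace-complete.
\end{theorem}

\begin{proof}
Exactly nine knight's moves cross the spoke from $(0,0)$ to $(2,1)$:
\[
\begin{array}{lll}
(0,1)(1,-1), & (0,1)(2,0), & (0,-1)(1,1),\\
(1,0)(-1,1), & (1,0)(0,2), & (1,0)(2,2),\\
(2,-1)(1,1), & (3,0)(1,1), & (1,2)(2,0).
\end{array}
\]
The first six start at a white peg, and the last three cross the guard.
So no black link can cross a spoke leading to a white peg, as long as White keeps the guards.
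All nine end at a rotation of $(1,1)$, $(2,0)$, or $(2,2)$.
These twelve pegs are black and form a set invariant under all symmetries of the square, so no white link can cross any spoke.

Hence either player can close an intact switch by playing at its center.
A move fills at most one center, and there is no claimed state, so Lemma~\ref{lem:sim} applies.
\end{proof}

The proof also covers the variant \textsc{twixtpp}, in which links of the same color may cross.

\subsection{Slither}

In \slither, stones connect orthogonally.
On their turn, a player may shift one of their stones by a king's move to an empty square, and must then place a new stone on an empty square.
The result must obey the \emph{diagonal rule}: two diagonally adjacent stones of one color have a common orthogonal neighbor of that color.
A player with no legal move passes.

The switch (Figure~\ref{fig:slither}) is cut out of the gadget of~\cite{BJS} and has 28 squares:
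\begin{center}
\begin{tabular}{ll}
white: & a3, b1, b6, c4, d2, d6, e2, e3, f3, f5;\\
black: & c1, a2, f2, d3, b4, f4, b5, c5, c6, e6;\\
empty: & b2, b3, c2, c3, d4, d5, e4, e5.
\end{tabular}
\end{center}
Wires leave upwards from the terminals c6, d6, e6, and to the right from the terminals f5, f4, f3.
They are orthogonal paths with bends and branchings far apart, so the initial position obeys the diagonal rule.

\newcommand{\slswitch}[1]{%
\begin{tikzpicture}[scale=0.55]
\foreach \x/\y in {2/2,2/3,3/2,3/3,4/4,4/5,5/4,5/5,3/4}
  {\draw (\x-0.5,\y-0.5) rectangle (\x+0.5,\y+0.5);}
\foreach \x/\y in {1/3,2/1,2/6,4/2,4/6,5/2,5/3,6/3,6/5,#1}
  {\draw (\x-0.5,\y-0.5) rectangle (\x+0.5,\y+0.5); \node[ws] at (\x,\y) {};}
\foreach \x/\y in {3/1,1/2,6/2,4/3,2/4,6/4,2/5,3/5,3/6,5/6}
  {\draw (\x-0.5,\y-0.5) rectangle (\x+0.5,\y+0.5); \node[bs] at (\x,\y) {};}
\foreach \x/\lab in {1/a,2/b,3/c,4/d,5/e,6/f}
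  {\node[anchor=base] at (\x,-0.3) {\lab}; \node at (0,\x) {\x};}
\end{tikzpicture}}
\begin{figure}[ht]
\centering
\slswitch{3/4}\hspace{2cm}\slswitch{4/5,5/5}
\caption{The \slither switch, intact (left) and claimed by White (right).}
\label{fig:slither}
\end{figure}

\begin{theorem}
\textsc{Slither} is \pspace-complete.
\end{theorem}

\begin{proof}
Reflection in the diagonal a1--f6 exchanges the colors of the switch, so it suffices to check the conditions of Lemma~\ref{lem:sim} when $P$ is White.

(a) White claims an intact switch by shifting c4 to d5 and placing e5.

(b) Each square that is empty in an intact or claimed switch has a diagonally adjacent black stone:
\begin{center}
\begin{tabular}{l|ccccccccc}
empty square & b2 & b3 & c2 & c3 & c4 & d4 & d5 & e4 & e5\\\hline
black stone  & c1 & a2 & d3 & b4 & d3 & c5 & e6 & d3 & f4
\end{tabular}
\end{center}
In each case the two common neighbors lie in the switch and are not black.
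So Black can place a stone in such a switch only if the shift of the same turn touches it, and a shift touches at most one switch.

(c) If e4 is empty, White closes the switch by placing a stone there.
Otherwise Black has just occupied e4, by a move that fills at most two squares and vacates at most one.
Suppose that d4 is black too.
Then c4 is not, so the diagonal rule forces c5 to have been vacated; but then b5 and c6 violate the rule.
Thus d4 is empty.
So is d3, as it would otherwise violate the rule with e4.
White now closes the switch by shifting d2 to d3 and placing d4, which is legal.
\end{proof}

\section{Complexity of Havannah}\label{sec:hav}

In \hav the players alternately put a stone on an empty cell of a hexagonal board of hexagons.
The first to build one of three structures wins: a \emph{bridge}, which is a connected group containing two corners of the board; a \emph{fork}, which is a group touching three sides; or a \emph{ring}, which is a cycle of stones enclosing at least one cell, occupied or not.

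\subsection{Preliminary results}

We identify cells with points of $\mathbb Z^2$, neighbors differing by $\pm(1,0)$, $\pm(0,1)$, or $\pm(1,1)$.
The positive axes thus meet at $120^\circ$.
By a \emph{polygon} we mean a filled simple polygon whose sides follow the three grid directions and whose angles are $120^\circ$ or $240^\circ$.
It has at least six convex corners.

\begin{lemma}\label{lem:draw}
Given a simple planar graph of maximum degree 3, one can construct in polynomial time polygons $\Pi_v$, one per vertex, with corners in $100\,\mathbb Z^2$ and polynomially bounded coordinates, such that $\Pi_u$ meets $\Pi_v$ exactly when $uv$ is an edge.
In that case they meet in a single point $c_{uv}$, a convex corner of both, and their angles there are vertically opposite.
\end{lemma}

\begin{proof}
Take a grid drawing of the graph~\cite{TT}, read its coordinates as coordinates of cells, and scale by 10.
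In each edge choose one of the grid segments, now of length 10, and delete its middle part of length 2.
Each vertex $v$ is left in a tree of its own.
Let $\Pi_v$ be the region swept by the hexagon with corners $\pm(1,0)$, $\pm(0,1)$, $\pm(1,1)$ as its center runs over this tree.
These regions meet only at the midpoints of the cuts, tip to tip.
The only unwanted angles are notches of $300^\circ$; scale by 3 and add a unit triangle in each notch.
Finally, scale by 100.
\end{proof}

Sides have length at least 100, and disjoint sides are at distance at least 100.
At a corner we use \emph{local coordinates}, obtained by a symmetry of the grid, in which the corner is $(0,0)$ and the boundary is the curve $\min(x,y)=0$.
A nearby cell $(x,y)$ is at distance $|\min(x,y)|$ from the boundary.
If another polygon shares the corner, its boundary is the curve $\max(x,y)=0$.

\subsection{Vertex gadget}

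Let $(G,v_0)$ be an instance of \GG as in Section~\ref{sec:prev}.
Black \emph{owns} the side of the bipartition containing $v_0$ and White owns the other side, so each player moves the token onto their own vertices.
Give each player an additional isolated vertex, called their \emph{reserve}.
Apply Lemma~\ref{lem:draw}, and take a board that leaves a margin of 100 around the polygons.

On each $\Pi_v$ select three convex corners, including all those shared with other polygons.
Selected corners that are not shared are \emph{private}.
Cover the rest of the boundary with stones of the owner of $v$.
At each selected corner, the \emph{gap} consists of the corner $(0,0)$ and the \emph{inner cell} $(1,1)$; see Figure~\ref{fig:gap}.
A stone of the owner on either cell \emph{fills} the gap.
The boundary with its three gaps is the \emph{frame} $F_v$.
Every cell belongs to at most one frame of each player.

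\begin{figure}[ht]
\centering
\begin{tikzpicture}[x={(0.62cm,0cm)},y={(-0.31cm,0.537cm)}]
\foreach \y/\lo/\hi in {-3/-3/0,-2/-3/1,-1/-3/2,0/-3/3,1/-2/3,2/-1/3,3/0/3}{
  \foreach \x in {\lo,...,\hi}{
    \draw[gray!60] (\x+0.667,\y+0.333)--(\x+0.333,\y+0.667)--(\x-0.333,\y+0.333)
      --(\x-0.667,\y-0.333)--(\x-0.333,\y-0.667)--(\x+0.333,\y-0.333)--cycle;}}
\foreach \k in {1,2,3}{
  \node[ws] at (\k,0) {}; \node[ws] at (0,\k) {};
  \node[bs] at (-\k,0) {}; \node[bs] at (0,-\k) {};}
\node[ws] at (-1,-1) {};
\node at (0,0) {$c$};
\node at (1,1) {$i$};
\end{tikzpicture}
\caption{Two frames sharing a corner $c$. The gap $\{c,i\}$ of the white frame is wide. The gap of the black frame is narrow, since its inner cell holds a white stone.}
\label{fig:gap}
\end{figure}

A gap is either \emph{wide}, with both cells empty, or \emph{narrow}, with a stone of the owner's opponent on its inner cell.
We choose as follows.
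\begin{itemize}
\item At a reserve, all three gaps are wide.
\item At a join, the gaps of the two incoming arcs are wide and the third is narrow.
\item At any other vertex exactly one gap is wide: that of an outgoing arc, or a private one if there is no outgoing arc.
\end{itemize}
Finally, put a black stone on the corner of a private narrow gap of $F_{v_0}$, and let White move first.
This gap and the gaps of incoming arcs are called \emph{entrances}.

Moving the token along an arc $uv$ will correspond to playing $c_{uv}$, which fills an entrance of $F_v$.
The point of our choices is that, whichever entrance is used, \emph{one of the two other gaps is narrow and the other is wide}.
The mover then threatens to fill the narrow gap, after which the wide one cannot be blocked.

\subsection{Properties}

We first show that the rest of the board is too slow to matter.
A stone is \emph{stray} if it lies neither on a frame of its own color nor in any gap.

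\begin{lemma}\label{lem:ring}
A player with at most two stray stones has a winning structure if and only if they have filled all three gaps of one of their frames.
\end{lemma}

\begin{proof}
Filling the three gaps of a frame makes a ring.
Conversely, the margin rules out bridges and forks, so let $R$ be a cycle of the player's stones enclosing a cell $z$.
It has at least six stones, of which at least four are not stray.
Successive non-stray stones of $R$ are at distance at most 3.
Hence they all lie on a single frame $F$ of the player, or on the cell $(-1,-1)$ at a shared corner of $F$.
The second case cannot occur: once $(0,0)$ is deleted, the group of $(-1,-1)$ is walled in by the opposing frame and has at most three stones, whereas what is left of $R$ is connected and has at least five.

So the non-stray stones of $R$ lie on $F$, and each stray stone of $R$ is adjacent to one of them.
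In particular, $R$ lies in the band $B$ of cells within distance 2 of the boundary of the polygon of $F$.
Suppose that some gap of $F$ is unfilled.
In local coordinates there, $R$ avoids the five cells $(t,t)$ with $|t|\le 2$: two of them form the gap, and the others have no neighbor on $F$ outside the gap.
These cells cut across $B$ and join the region inside $B$ to the region outside it.
Therefore $R$ encloses no cell off $B$, and so $z\in B$.

Now use local coordinates at the corner nearest to $z$ along the boundary.
Consider the three \emph{upward} rays of cells in direction $(1,1)$ that start at $z+(1,0)$, $z+(1,1)$, $z+(0,1)$, and the three \emph{downward} rays in direction $(-1,-1)$ that start at $z-(1,0)$, $z-(1,1)$, $z-(0,1)$.
They are disjoint.
Each leaves $B$ within five steps and must meet $R$ before it does.
In this area, every cell of $F$ satisfies $\min(x,y)=0$ or equals $(1,1)$.
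Write $z=(a,b)$.
\begin{itemize}
\item If $\min(a,b)>0$, the upward rays miss $F$.
\item If $\min(a,b)<0$ or $z=(0,0)$, the downward rays miss $F$.
\item Otherwise, by symmetry, $z=(a,0)$ with $a\ge1$, and the rays starting at $(a+1,1)$, $(a-1,-1)$, and $(a,-1)$ miss $F$.
\end{itemize}
In each case $R$ has three stray stones, a contradiction.
\end{proof}

Let $P$ be the winner of the \GG instance and $O$ the opponent.
A position is \emph{quiet} if $O$ has no stray stone and each frame of $O$ is
\begin{itemize}
\item \emph{fresh}: none of its gaps is filled; or
\item \emph{dead}: $P$ holds both cells of one of its gaps; or
\item \emph{paired}: one gap is filled, and each of the other two consists of a stone of $P$ and an empty cell. These two empty cells form a \emph{pair}.
\end{itemize}
By Lemma~\ref{lem:ring}, $O$ cannot win in one move from a quiet position.
If $O$ takes one cell of a pair, $P$ can take the other, which makes the frame dead and the position quiet again.
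We call these two moves an \emph{exchange}.

\begin{lemma}\label{lem:race}
Suppose that $O$ plays outside the pairs in a quiet position, and that afterwards some frame of $P$ has one gap filled, an empty cell in a second gap, and two empty cells in the third.
Then $P$ wins.
\end{lemma}

\begin{proof}
$P$ fills the second gap and, after one more move by $O$, the third.
By Lemma~\ref{lem:ring}, the two moves of $O$ do not win: a fresh frame needs three stones, a paired frame needs both cells of its pair, and a dead frame cannot be completed.
\end{proof}

\begin{corollary}\label{cor:tempo}
If $P$ is to move in a quiet position and nobody has played in the reserve of $P$, then $P$ wins.
\end{corollary}

\begin{proof}
$P$ fills one gap of the reserve, and completes exchanges for as long as $O$ plays in pairs.
The first other move of $O$ takes at most one of the four cells in the remaining two gaps, so Lemma~\ref{lem:race} applies.
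\end{proof}

\begin{theorem}
\textsc{Havannah} is \pspace-complete.
\end{theorem}

\begin{proof}
The construction takes polynomial time, so it suffices to show that $P$ wins the constructed position.
Call a move of $O$ \emph{regular} if it starts an exchange or corresponds to a legal move of the token.
While $O$ plays regularly, $P$ completes the exchanges and otherwise moves the token according to a winning \GG strategy.
If $O$ is Black, we regard the initial stone in the entrance of $F_{v_0}$ as a move of $O$ onto $v_0$.

Suppose that $O$ moves the token to $u$ and $P$ replies by leaving along $uv$.
If the gap of $F_u$ at $c_{uv}$ is narrow, as it always is when $u$ is a join, then $F_u$ is now dead.
If it is wide, then $F_u$ is paired, and the pair consists of the inner cell of this gap and the corner of the third gap.
That corner is private, or equals $c_{uw}$ for a second successor $w$ of $u$.
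In the latter case $u$ is the only predecessor of $w$ by~\eqref{eq:join}, so the token never visits $w$.
Thus an exchange in $F_u$ touches neither a reserve nor the frame of any other vertex that is ever visited.

It follows by induction that, when the token reaches a vertex, the two gaps other than the entrance used are still in their initial state, and they remain so until the token leaves or $O$ plays irregularly.
In particular, the replies of $P$ are always available.
The frames of $O$ at unvisited vertices are fresh, so the position is quiet whenever $O$ is to move.

Since $P$ wins the \GG instance and there are finitely many exchanges, $O$ eventually makes an irregular move $m$.
At that time the token is on a vertex $v$ of $P$, and the two unfilled gaps of $F_v$ contain one and two empty cells.
If $m$ is none of these three cells, $P$ wins by Lemma~\ref{lem:race}.
Otherwise $m$ is not stray, and there are three cases.
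\begin{itemize}
\item $m$ is an inner cell or a private corner. Then it lies in no frame of $O$.
\item $m=c_{vw}$ for a successor $w$ of $v$. As $m$ is irregular, $w$ has been visited. So $w$ is a join, and $F_w$ is dead.
\item $m=c_{uv}$ for an unused incoming arc $uv$. Then $v$ is a join. By~\eqref{eq:join}, $u$ is not a join and $v$ is its only successor, so $u$ has not been visited. Thus $m$ fills the wide gap of the fresh frame $F_u$. The other two gaps are narrow, so $F_u$ is now paired or dead.
\end{itemize}
In each case the position is still quiet, and $P$ wins by Corollary~\ref{cor:tempo}.
\end{proof}

\section{Discussion and Conclusion}

A threat made of one narrow and one wide gap can be parried at either of two corners, so a single ring already offers the choice between two outgoing arcs.
The same ring makes an arc one-way: entered backwards through its wide gap, it has two narrow gaps left, and a pairing defends them.
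These two facts replace the split and join gadgets of~\cite{BJS}.

Like the earlier reductions, ours relies on rings alone.
It remains a natural question whether \hex positions can be simulated cell by cell in \hav, with bridges or forks as the goal and the ring rule still in force.

\end{document}
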